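\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmNN}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Maxima of the systole: short proofs]{Maxima of the systole of translation surfaces: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Boissy and Geninska determined the area one translation surfaces whose shortest saddle connection is longest in their stratum. They also found local but nonglobal maxima in all strata of genus at least two except $\HH(2)$ and $\HH(1,1)$. We give shorter proofs of both theorems. The upper bound follows from the law of sines once enough points have been marked. The local maxima all come from one construction, a cylinder containing the two halves of a regular hexagon.
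\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the \emph{relative systole} $\Sys(S)$ of a translation surface $S$, that is, the minimal length of a saddle connection. We call it simply the systole, and view it as a function on the area one surfaces of a stratum.

The maxima of this function were studied by Boissy and Geninska \cite{BG}. For surfaces with one singularity, Judge and Parlier \cite{JP} found the global maxima independently, by adapting an argument of Fejes T\'oth on disk packings. Later work describes the connected components that carry nonglobal local maxima \cite{BG2}, and some deformations along which the systole increases \cite{DS}. Our aim is to prove the two main theorems of \cite{BG} more simply. We rely only on three classical facts, which are stated in Section~2.

Section~3 is devoted to global maxima (see Theorem~\ref{th:global}).

\begin{thmNN}[Boissy--Geninska]
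An area one translation surface $S$ of genus $g\geq1$ with $r>0$ singularities, marked points included, satisfies
$$\Sys(S)\leq\left(\frac{\sqrt3}{2}(2g-2+r)\right)^{-\frac12}.$$
Equality holds exactly when saddle connections of length $\Sys(S)$ cut $S$ into equilateral triangles. It is attained in every connected component of every stratum.
\end{thmNN}

The obstacle is that a Delaunay triangle with long sides can have small area. In \cite{BG} it is overcome with the Voronoi diagram, Carnot's theorem and a minimization of the sum of the inradius and the circumradius. We observe instead that new points can be marked, without lowering the systole, until no such triangle is left. The idea of saturating, and the angle estimate that follows, come from the proof of Thue's planar packing theorem by Chang and Wang \cite{CW}. Lemma~\ref{lem:mark} is what allows us to use them here. The surfaces realizing equality are those of \cite{BG}.

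Section~4 is devoted to local maxima (see Theorem~\ref{th:strata}).

\begin{thmNN}[Boissy--Geninska]
On every stratum of area one surfaces of genus $g\geq3$, or of genus $2$ with marked points, $\Sys$ has a local maximum that is not global.
\end{thmNN}

Following \cite{BG}, we use surfaces tiled by equilateral triangles and regular hexagons. Their local maximality is proved there by estimating the deformation of each tile and propagating the errors along chains of triangles. We replace this by one linear computation, modeled on Voronoi's theorem that perfect eutactic lattices are extreme \cite{Vo} (see Bavard \cite{Ba} for general systole functions). The examples in \cite{BG} come from four families in genus two and two kinds of surgery. Ours all come from Figure~\ref{fig:hexagon}. The construction also reaches every nonhyperelliptic component of genus at least two, which in \cite{BG2} requires the classification of components and computations of spin structures.

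\section{Background}
A \emph{translation surface} $S$ is a closed connected surface obtained by gluing the sides of finitely many plane polygons in pairs by translations. It comes with a finite nonempty set $\Sigma$ of \emph{singularities}, which contains all cone points and possibly some regular \emph{marked points}. A \emph{saddle connection} is a straight segment that meets $\Sigma$ exactly at its ends. Its \emph{holonomy} is the corresponding vector of $\mathbb{C}$.

The stratum $\HH(k_1,\dots,k_r)$ consists of the surfaces whose singularities have angles $2\pi(k_i+1)$, with $k_i\geq0$. Throughout, we write
$$N=2g-2+r=\sum_{i=1}^r(k_i+1).$$
There are $N$ rays leaving $\Sigma$ in each direction. By Euler's formula, a triangulation with vertex set $\Sigma$ has $2N$ triangles. We use the following standard facts.

\begin{enumerate}
\item \emph{Period coordinates} (see \cite[Section~1.1]{KZ}). The holonomies of a basis of $H_1(S,\Sigma;\mathbb{Z})$ are local coordinates on the stratum. Thus, if $S$ is glued from polygons with vertex set $\Sigma$, the nearby surfaces are obtained by perturbing the sides of these polygons.
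\item \emph{Delaunay triangulations} \cite[Section~4]{MS}. There is a triangulation of $S$ by Euclidean triangles, with vertex set $\Sigma$, such that the inclusion of each open triangle extends to a local isometry from its open circumscribed disk to $S\setminus\Sigma$.
\item \emph{Minimality} (\cite{Ke}, see \cite[Section~1]{MT}). If no saddle connection is vertical, then every vertical ray that does not run into $\Sigma$ is dense.
\end{enumerate}

A \emph{one-cylinder surface} is made from a horizontal flat cylinder by dividing each boundary circle into $N$ labeled segments, and gluing each bottom segment by a translation to the top segment with the same label. The ends of the segments form $\Sigma$. The two cyclic orders of the labels form the \emph{diagram} of the surface. The $N$ lengths, the height and the twist of the cylinder can be varied freely, so all surfaces with a given diagram lie in one connected component of a stratum.

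\section{Maximal systole}
Maximizing the systole at area one amounts to minimizing the area at systole one. The inequality and its equality case need only the first lemma below. The other two serve to build examples, here and in Section~4.

\begin{lemma}\label{lem:mark}
If $\Sys(S)\geq1$, we can mark finitely many additional points so that the systole is still at least $1$ and every point of $S$ is at distance less than $1$ from a singularity.
\end{lemma}

\begin{proof}
If a point $p$ satisfies $d(p,\Sigma)\geq1$, mark it. A new saddle connection from $p$ to $\Sigma$ has length at least $1$. One from $p$ to itself comes back with the same direction, so it is a closed geodesic. Slide it sideways until it meets $\Sigma$. It becomes a chain of old saddle connections of the same total length, so this length is also at least $1$.

Repeat as long as possible. The added points are at mutual distance at least $1$ and $S$ is compact, so the process stops.
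\end{proof}

We call a surface \emph{tiled} if it is glued side to side from equilateral triangles and regular hexagons of side $1$, with $\Sigma$ as the set of vertices.

\begin{lemma}\label{lem:tiled}
A tiled surface has systole $1$.
\end{lemma}

\begin{proof}
The open sectors of radius $\frac12$ at the corners of a tile are disjoint. They assemble into disjoint embedded cones around the singularities. A saddle connection begins with a radius of such a cone and ends with another radius, so its length is at least $1$. The edges have length exactly~$1$.
\end{proof}

The next lemma is due to Kontsevich and Zorich \cite{KZ}. For completeness we prove it, by the usual decomposition into rectangles (compare \cite{Ve}).

\begin{lemma}\label{lem:cylinder}
Every connected component of a stratum contains a one-cylinder surface.
\end{lemma}

\begin{proof}
Take a surface of the component with periods in $\mathbb{Q}+i\mathbb{Q}$. It is a branched cover of a square torus, so it has a closed horizontal geodesic $\gamma$ avoiding $\Sigma$. There are countably many saddle connections, so after a horizontal shear none is vertical. By minimality, we can follow each of the $2N$ vertical rays from $\Sigma$ until it first meets $\gamma$.

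The $N$ downward segments divide $\gamma$ into $N$ intervals. Each interval, pushed upward until it returns to $\gamma$, sweeps out a rectangle, and these rectangles fill the surface. Each vertical side of a rectangle consists of one downward and one upward segment meeting at a singularity.

We may change the positive lengths of the $2N$ segments, provided the two vertical sides of each rectangle stay equal. These conditions are linear, and they hold when all lengths are $1$. So we can move the lengths linearly to $1$, keeping the widths and the gluings. Now all singularities are at mid-height, and the half-rectangles form a single cylinder with core curve $\gamma$.
\end{proof}

\begin{theorem}\label{th:global}
If $\Sys(S)=1$, then $\Area(S)\geq\frac{\sqrt3}{2}N$. Equality holds exactly when saddle connections of length $1$ cut $S$ into equilateral triangles. It is attained in every connected component of every stratum.
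\end{theorem}

\begin{proof}
Mark $m\geq0$ points as in Lemma~\ref{lem:mark}, and take a Delaunay triangulation of the resulting surface. It has $2(N+m)$ triangles, whose sides have length at least $1$.

Let $T$ be one of them, with circumradius $R$. No segment of length less than $R$ starting at its circumcenter reaches a singularity, so $R<1$. By the law of sines, each angle of $T$ has sine at least $\frac1{2R}>\frac12$, and so exceeds $\frac\pi6$. The largest angle $\theta$ therefore lies in $[\frac\pi3,\frac{2\pi}3)$. If $a,b$ are the adjacent sides, then
$$\Area(T)=\frac12ab\sin\theta\geq\frac{\sqrt3}{4},$$
with equality only if $a=b=1$ and $\theta=\frac\pi3$. Summing over the triangles gives
$$\Area(S)\geq\frac{\sqrt3}{2}(N+m)\geq\frac{\sqrt3}{2}N.$$
Equality forces $m=0$ and all triangles to be equilateral of side $1$. Conversely, a surface cut into such triangles has $2N$ of them, hence area $\frac{\sqrt3}{2}N$.

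Finally, take a diagram in the given component (Lemma~\ref{lem:cylinder}). Choose all lengths equal to $1$, the height equal to $\frac{\sqrt3}2$, and the twist that puts the top vertices above the midpoints of the bottom segments. The cylinder becomes a ring of $2N$ equilateral triangles, and the systole is $1$ by Lemma~\ref{lem:tiled}.
\end{proof}

\section{Locally maximal systole}
We call a surface a local or global maximum if its area one rescaling is one. The following criterion is Theorem~4.1 of \cite{BG}.

\begin{theorem}\label{th:criterion}
Let $S_0$ be a tiled surface such that
\begin{itemize}
\item every edge is a side of at least one triangle,
\item any two triangles are joined by a chain of triangles in which consecutive ones share an edge.
\end{itemize}
Then $S_0$ is a local maximum of $\Sys$, strict up to rotation and scaling.
\end{theorem}

The proof rests on two observations. To first order, the change of area is a positive combination of the changes of the edge lengths. Moreover, these changes determine the deformation up to rotation. The first observation comes from the next lemma.

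\begin{lemma}\label{lem:variation}
Let $P$ be a regular polygon of inradius $h$, whose sides in counterclockwise order are the unit vectors $v_1,\dots,v_n\in\mathbb{C}$. A nearby polygon with sides $v_j(1+w_j)$ has area
$$\Area(P)+h\sum_j\operatorname{Re}w_j+O\big(\max_j|w_j|^2\big).$$
\end{lemma}

\begin{proof}
Center $P$ at $0$ and let $p_j$ be its vertices, with $v_j=p_{j+1}-p_j$. The midpoint of this side is $m_j=-ihv_j$. Write the new vertices as $p_j+u_j$, with $u_1=0$ and $u_{j+1}-u_j=v_jw_j$. The new area $\frac12\sum\det(p_j+u_j,p_{j+1}+u_{j+1})$ is a quadratic polynomial in $u$, with linear part
$$\sum_j\det(m_{j-1}-m_j,u_j)=\sum_j\det(m_j,v_jw_j)=h\sum_j\operatorname{Re}w_j.$$
This proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
Orient the edges $e$ of $S_0$, let $v_e$ be their holonomies, and fix an edge $e_0$. On a nearby surface $S$ the holonomies are $v_e(1+w_e)$, with $w_e=x_e+iy_e$ small. After a small rotation and scaling, we have $y_{e_0}=0$ and $\min_e|1+w_e|=1$. Then $\Sys(S)\leq1=\Sys(S_0)$, so it suffices to show that $\Area(S)>\Area(S_0)$ when $w\neq0$.

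The vector $w$ lies in the real vector space $W$ defined by $y_{e_0}=0$ and by one equation $\sum\pm v_ew_e=0$ for each tile, saying that its boundary closes up. We claim that $\|w\|=\sum_e|x_e|$ is a norm on $W$. Indeed, if all $x_e$ vanish, then $\sum\pm y_ev_e=0$ for each triangle. The only real linear relations between the sides of a triangle are the multiples of $\sum\pm v_e=0$, so its three numbers $y_e$ are equal. By the two hypotheses, all $y_e$ are then equal to $y_{e_0}=0$.

Since norms on $W$ are equivalent, $w_e=O(\|w\|)$. From $|1+w_e|\geq1$ we get $x_e\geq-\frac12|w_e|^2$, hence $x_e=|x_e|+O(\|w\|^2)$. Let $c_e$ be the sum of the inradii of the two tiles along $e$, so that $c_e\geq\frac1{\sqrt3}$. By Lemma~\ref{lem:variation},
$$\Area(S)-\Area(S_0)=\sum_ec_ex_e+O(\|w\|^2)\geq\frac{\|w\|}{\sqrt3}-O(\|w\|^2),$$
which is positive for small $w\neq0$.
\end{proof}

We now look for such a tiling, with exactly one hexagon, among one-cylinder surfaces.

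\begin{theorem}\label{th:strata}
Every stratum $\HH$ of genus $g\geq2$, other than $\HH(2)$ and $\HH(1,1)$, contains a local maximum of $\Sys$ that is not global.
\end{theorem}

Given a diagram, choose any top segment as origin and number the top segments $0,1,\dots,N-1$ \emph{from right to left}. The bottom then reads $0,b_1,\dots,b_{N-1}$ \emph{from left to right}.

\begin{lemma}\label{lem:hexagon}
Suppose that $1<j<b_1$ and $b_j\neq j$ for some $j$. Then some surface with this diagram is a local but nonglobal maximum.
\end{lemma}

\begin{figure}[htb]
\begin{tikzpicture}[x=1.25cm,y=1.0825cm,font=\footnotesize]
\draw[gray!60] (2,0)--(2.5,1)--(3,0)--(3.5,1)--(4,0)--(4.5,1);
\draw[gray!60] (6.5,1)--(7,0)--(7.5,1)--(8,0)--(8.5,1)--(9,0);
\draw[thick,fill=gray!25] (0,0)--(2,0)--(1.5,1)--(0.5,1)--cycle;
\draw[thick,fill=gray!25] (5,0)--(6,0)--(6.5,1)--(4.5,1)--cycle;
\draw[thick] (0,0)--(9,0)--(9.5,1)--(0.5,1)--cycle;
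\foreach \x in {0,2,3,4,5,6,7,8,9} \fill (\x,0) circle (1.7pt);
\foreach \x in {0.5,1.5,2.5,3.5,4.5,6.5,7.5,8.5,9.5} \fill (\x,1) circle (1.7pt);
\node[below] at (1,0) {$0$};
\node[below] at (2.5,0) {$b_1$};
\node[below] at (3.5,0) {$\cdots$};
\node[below] at (4.5,0) {$b_{j-1}$};
\node[below] at (5.5,0) {$b_j$};
\node[below] at (6.5,0) {$b_{j+1}$};
\node[below] at (7.5,0) {$\cdots$};
\node[below] at (8.5,0) {$b_{N-1}$};
\node[above] at (1,1) {$j$};
\node[above] at (2,1) {$j-1$};
\node[above] at (3,1) {$\cdots$};
\node[above] at (4,1) {$1$};
\node[above] at (5.5,1) {$0$};
\node[above] at (7,1) {$N-1$};
\node[above] at (8,1) {$\cdots$};
\node[above] at (9,1) {$j+1$};
\node at (3.5,0.35) {$P$};
\node at (7.5,0.35) {$Q$};
\end{tikzpicture}
\caption{The cylinder, with its left and right ends identified. The gray trapezoids glue along $0$ to a regular hexagon.}
\label{fig:hexagon}
\end{figure}

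\begin{proof}
Give length $2$ to the segment $0$, length $1$ to all others, and height $\frac{\sqrt3}2$ to the cylinder. Choose the twist that centers the top segment $j$ above the bottom segment $0$. At distance $j+\frac12$ to the right, the top segment $0$ is then centered above the bottom segment $b_j$ (see Figure~\ref{fig:hexagon}). These two pairs of segments span two trapezoids, which glue along $0$ to a regular hexagon. The rest of the cylinder consists of two strips $P$ and $Q$ of equilateral triangles. Both are nonempty, since $1<j<N-1$.

The four slanted sides of the hexagon border $P$ or $Q$. So do its horizontal sides $j$ and $b_j$, because they are not glued to each other. The segment $b_1$ lies on the bottom of $P$ and, as $b_1>j$, on the top of $Q$. Hence the triangles are connected through edges, and Theorem~\ref{th:criterion} gives a local maximum. Its systole is $1$ and its area is $\frac{\sqrt3}2(N+1)$, so by Theorem~\ref{th:global} it is not global.
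\end{proof}

\begin{example}
With $j=2$, the bottom rows $0,3,1,2$ and $0,3,1,4,2$ give local but nonglobal maxima in $\HH(2,0)$ and $\HH(4)$ respectively.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:strata}]
Note that $N\geq4$. View the labels in $\mathbb{Z}/N\mathbb{Z}$, and let $\beta(a)$ be the right neighbor of $a$ on the bottom. A diagram is thus given by an arbitrary $N$-cycle $\beta$. The right end of $a$ is the left end of $\beta(a)$, which on the top is the right end of $\beta(a)+1$. So the singularities correspond to the cycles of
$$\sigma(a)=\beta(a)+1,$$
a cycle of length $\ell$ giving the angle $2\pi\ell$. Define the \emph{step} at $a$ as the integer in $\{1,\dots,N-1\}$ congruent to $\beta(a)-a$. Steps do not depend on the origin, and $b_1$ is the step at the origin.

\smallskip
\emph{Some diagram of $\HH$ has a step at least $3$.} Take the diagram given by Lemma~\ref{lem:cylinder}, and suppose that its steps are at most $2$. Their sum is a multiple of $N$, so they are all $2$ or all $1$.
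\begin{itemize}
\item If they are all $2$, then $N$ is odd, since $\beta$ is an $N$-cycle. Rotating the surface by $\pi$ exchanges the roles of $\beta$ and $a\mapsto a+1$. As $a+1=\beta^{(N+1)/2}(a)$, the steps become $\frac{N+1}2\geq3$.
\item If they are all $1$ and $N$ is odd, then $\sigma(a)=a+2$ has one cycle. Replace $\beta$ by the $N$-cycle $a\mapsto a-2$. Then $\sigma(a)=a-1$ still has one cycle, and the steps are $N-2\geq3$.
\item If they are all $1$ and $N$ is even, then $\sigma$ has two cycles of length $\frac N2$, and $N\geq6$ because $\HH\neq\HH(1,1)$. Redefine $\beta(a)=a-3$ for odd $a$. This is an $N$-cycle, as it switches parity and $\beta^2(a)=a-2$. Now $\sigma$ adds $2$ to even labels and subtracts $2$ from odd ones, so its cycle lengths are unchanged, and there is a step $N-3\geq3$.
\end{itemize}

\emph{Lemma~\ref{lem:hexagon} applies to any such diagram.} Suppose that it does not apply with $j=2$, whatever the origin. Placing the origin at any step $k\geq3$, we must then have $b_2=2$, so the next step along the bottom is $N+2-k\geq3$. Going around the bottom, we see that all steps are at least $3$ and that consecutive steps add up to $N+2$.

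They are not all equal to $3$, for then $N=4$, $\sigma$ is the identity and $g=1$. So we can choose the origin with $b_1\geq4$. Since $b_2=2$ and no step is $1$, we have $b_3\neq3$. The lemma applies with $j=3$.
\end{proof}

\begin{rem}
The proof can start in any connected component, and it leaves that component only if all steps are $1$. In that case the surface is a centrally symmetric $(2N+2)$-gon with opposite sides glued, which is the standard model of the hyperelliptic component of $\HH(2g-2)$ or $\HH(g-1,g-1)$. Every other component of genus at least two therefore contains a local but nonglobal maximum, with area one systole $\big(\frac{\sqrt3}2(N+1)\big)^{-1/2}$. This recovers Theorem~4.1 of \cite{BG2}. By Theorem~3.1 of the same paper, the hyperelliptic components contain none.
\end{rem}

\end{document}
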